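\documentclass[11pt]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\congest}{\textsc{Congest}\xspace}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\nx}{\operatorname{next}}

\title{Distributed 2-Approximation of Minimum $k$-edge-connected\\ Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum $k$-edge-connected spanning subgraph ($k$-ECSS) problem asks for a cheapest subgraph that stays connected whenever fewer than $k$ of its edges fail. A sequential 2-approximation has been known for more than thirty years. The published sublinear-time distributed algorithms are far from this ratio: they give $5+\varepsilon$ for $k=2$, and $O(\log n\log k)$ for larger $k$.

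We give a 2-approximation for weighted $k$-ECSS in the \congest model, for every $k$. On a network with $n$ vertices and diameter $D$ it takes $\tO\big(k(D+\sqrt{kn}+(kn)^{2/5+o(1)}D^{2/5})\big)$ rounds. For polylogarithmic $k$ this is the time of the fastest known algorithm for directed shortest paths. It is then $\tO(D+\sqrt n)$, which is almost tight, whenever $D\le n^{1/4-\gamma}$ or $D\ge n^{2/3+\gamma}$ for a constant $\gamma>0$. The result follows from an \emph{exact} distributed algorithm for finding $k$ arc-disjoint spanning arborescences of minimum total weight, which uses only $O(k\log n)$ shortest path computations.
\end{abstract}

\section{Introduction}

A network that has to survive failures needs a backbone with several disjoint routes between any two of its vertices. In the minimum weight $k$-edge-connected spanning subgraph ($k$-ECSS) problem we are given a weighted $k$-edge-connected graph, and we look for its cheapest spanning subgraph that is still $k$-edge-connected. For $k=1$ this is the minimum spanning tree (MST) problem, and for $k\ge2$ it is NP-hard. Khuller and Vishkin \cite{KV} gave a sequential 2-approximation, and Jain \cite{Jain} obtained the same ratio for a more general problem. For general weights, 2 remains the best published ratio for every $k\geq 2$ (see \cite{FKK}).

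In the \congest model an MST can be found in $\tO(D+\sqrt n)$ rounds \cite{KP}, where $n$ is the number of vertices, $D$ is the diameter, and $\tO$ hides factors polylogarithmic in $n$. For $k=2$, Censor-Hillel and Dory \cite{CD} gave a 3-approximation that takes $O(n)$ rounds in the worst case. Dory \cite{Dory} reached $\tO(D+\sqrt n)$ rounds with ratio $O(\log n)$, and Dory and Ghaffari \cite{DG19} improved this ratio to $5+\varepsilon$.

For general $k$ the gap to the sequential setting is wider. Shadeh \cite{Shadeh} gave an $O(\log k)$-approximation in $O(knD)$ rounds, and Dory \cite{Dory} gave an $O(k\log n)$-approximation in $\tO(kn)$ rounds. The best published sublinear algorithm is due to Dory and Ghaffari \cite{DG23}. It gives an $O(\log n\log k)$-approximation in $\tO(k(D+k\sqrt n))$ rounds. They also showed that any polynomial approximation requires $\widetilde\Omega(D+\sqrt{n/k})$ rounds in simple graphs.

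Dory \cite{Dory} asked whether fast distributed algorithms can achieve better ratios, and pointed out that the sequential constant-factor algorithms appear to be inherently sequential. Dory and Ghaffari \cite{DG23} singled out the ratio 2 as a difficult target for any non-centralized algorithm. Here we show that the ratio 2 can be achieved, with no loss, by a small number of shortest path computations.

\subsection{Our contributions}

Our main result matches the sequential approximation ratio for every $k$.

\begin{theorem}\label{thm:main}
Weighted $k$-ECSS has a 2-approximation algorithm in the \congest model that w.h.p.\ terminates within
\[
\tO\Big(k\big(D+\sqrt{kn}+(kn)^{2/5+o(1)}D^{2/5}\big)\Big)
\]
rounds. The approximation ratio holds in every execution.
\end{theorem}

Let $\gamma>0$ be any constant. For $D\le (kn)^{1/4-\gamma}$ the time is $\tO(k^{3/2}\sqrt n)$. In this range we improve both the ratio of \cite{DG23} and its $\tO(k^2\sqrt n)$ running time. For polylogarithmic $k$, the time matches the lower bound up to polylogarithmic factors when $D\le n^{1/4-\gamma}$ or $D\ge n^{2/3+\gamma}$. For the diameters in between it does not: there it can exceed $D+\sqrt n$ by a factor of up to $n^{1/10+o(1)}$, and the algorithms of \cite{DG19,DG23} can be faster than ours.

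This last factor comes only from the current algorithms for directed single-source shortest paths (SSSP). Theorem \ref{thm:main} follows from a black-box reduction for a directed problem, which we solve exactly. A \emph{$k$-arborescence} is a union of $k$ arc-disjoint spanning arborescences with a common root. Let $\tau(N,D)$ be the number of rounds needed for exact directed SSSP in networks with at most $N$ vertices and diameter at most $D$.

\begin{theorem}\label{thm:arb}
A minimum weight $k$-arborescence can be computed in the \congest model using $O(k\log n)$ calls to an SSSP algorithm. The time complexity is $\tO\big(k(\tau(N,D+2)+D+\sqrt N)\big)$ rounds, where $N=O(kn\log n)$. Apart from these calls, the algorithm is deterministic.
\end{theorem}

To our knowledge, a sublinear distributed algorithm for this problem was known only for $k=1$ \cite{FO}. Theorem \ref{thm:arb} also gives the following.

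\begin{corollary}\label{cor:more}
Within the time of Theorem \ref{thm:main} one can compute a 2-approximation for each of these problems:
\begin{enumerate}
\item Making a given subgraph $k$-edge-connected by adding edges of minimum weight.
\item Finding a minimum weight strongly $k$-arc-connected spanning subgraph of a directed graph.
\end{enumerate}
\end{corollary}

\subsection{Additional related work}

\textbf{Directed MST:} A minimum weight 1-arborescence is a directed MST. Building on a parallel algorithm of Lov\'asz \cite{Lovasz}, Fischer and Oshman \cite{FO} compute it with polylogarithmically many SSSP calls. They also show that it is at least as hard as finding a shortest path between two vertices. Hence some dependence on directed shortest paths is unavoidable in Theorem \ref{thm:arb}. Their algorithm follows the cycle contraction method, which is specific to $k=1$.

\medskip\noindent
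\textbf{Packing arborescences:} For general $k$, the problem is an instance of weighted matroid intersection. Gabow \cite{Gabow} solved its \emph{unweighted} version sequentially in $\tO(km)$ time for a graph with $m$ arcs; see \cite{AK} for an extension. We use two ideas from this line of work. The first is to look for one augmenting path in each component of a forest. The second is to scan the forests in cyclic order \cite{GW,Gabow}. Our prices and labels are a form of Frank's weight splitting \cite{Frank}.

\medskip\noindent
\textbf{Fast sequential and parallel algorithms:} The Khuller--Vishkin algorithm was originally implemented in $\tO(kmn)$ time. Chalermsook et al.\ \cite{CHN} gave a $(2+\varepsilon)$-approximation in $\tO((m+k^2n^{1.5})/\varepsilon^2)$ time. The closest recent result is by Zhou \cite{Zhou}, who computes a minimum weight $k$-arborescence sequentially in $\tO(km+k^4n)$ time. Zhou derives sequential 2-approximations for $k$-ECSS and for both problems of Corollary \ref{cor:more}. Our concern is the number of communication rounds, and we do not use that algorithm. Koh, Weinstein and Yingchareonthawornchai \cite{KWY} approximately solve the linear relaxation of $k$-ECSS in polylogarithmic depth, which gives a fractional solution.

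\subsection{Preliminaries}

\textbf{Problem definition:} The input graph $G=(V,E)$ is simple, and each edge $e$ has an integer weight $0\le w(e)\le W$, where $W$ is polynomial in $n$. We assume $k\ge2$. In the directed problems, each edge of $G$ carries at most one arc in each direction, and the weights are on the arcs. Feasibility implies $k<n$.

The head of an arc $e$ is denoted by $h(e)$. An arc \emph{enters} a set $S$ if its head is in $S$ and its tail is not. A directed graph is \emph{$k$-connected from $r$} if at least $k$ arcs enter every nonempty set $S\subseteq V\setminus\{r\}$.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
A directed graph is $k$-connected from $r$ if and only if it contains $k$ arc-disjoint spanning arborescences rooted at $r$.
\end{theorem}

\noindent
\textbf{Spanning trees:} When we call a set of arcs a tree or a forest, we ignore the directions. For a spanning tree $T$ and an arc $e$, let $T[e]$ be the set of arcs on the path of $T$ between the ends of $e$. Recall that $T$ is a maximum spanning tree for a function $z$ if and only if $z(f)\ge z(e)$ for every arc $e$ and every $f\in T[e]$. We also need a standard exchange property.

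\begin{fact}\label{fact:exchange}
Let $T$ be a tree, and let $e_1,\dots,e_q\notin T$ be arcs between its vertices. Suppose that $f_a\in T[e_a]$ for all $a$, and $f_b\notin T[e_a]$ for all $b>a$. Then replacing $f_1,\dots,f_q$ by $e_1,\dots,e_q$ gives a tree on the same vertices.
\end{fact}

\begin{proof}
Replace $f_a$ by $e_a$ in the order $a=q,\dots,1$. When the turn of $e_a$ comes, the path $T[e_a]$ is still intact, so $f_a$ lies on the cycle that $e_a$ closes.
\end{proof}

\noindent
\textbf{The distributed model:} We work in the \congest model \cite{Peleg}. The network is $G$, and in each round $O(\log n)$ bits may cross each edge in each direction, regardless of the directions of the arcs. A vertex initially knows $k$ and its incident edges, and must learn which of them belong to the output. The vertices build a BFS tree and learn $n$ and $W$ in $O(D)$ rounds. We use two known tools.

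\begin{theorem}[\cite{RHMGZ,CF}]\label{thm:sssp}
Exact directed SSSP with non-negative polynomially bounded integer lengths can be solved w.h.p.\ in $\tO(D+\sqrt N+N^{2/5+o(1)}D^{2/5})$ rounds, in a network with $N$ vertices and diameter $D$.
\end{theorem}

\begin{lemma}[Forest operations \cite{GZ}]\label{lem:forest}
Let $F$ be a forest in a network with $N$ vertices and diameter $D$, and let each vertex hold an $O(\log N)$-bit value. The following can be done deterministically in $\tO(D+\sqrt N)$ rounds, in all the trees of $F$ at once. Each tree is rooted at a prescribed or an arbitrary vertex. Each vertex learns its parent, and the sum and the minimum of the values over its subtree and over its ancestors.
\end{lemma}

A constant number of forest operations suffices to compute depths, to aggregate or broadcast a value in each tree, or to find a centroid of each tree.

\medskip\noindent
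\textbf{Roadmap:} Section \ref{sec:overview} explains the main ideas. Section \ref{sec:arb} presents and analyzes the $k$-arborescence algorithm. Section \ref{sec:kecss} derives the approximation results, and Section \ref{sec:disc} lists open questions.

\section{Technical overview}\label{sec:overview}

The algorithms of \cite{Dory,DG19,DG23} raise the connectivity by one at a time and keep the edges chosen at each step, so their losses add up over the steps. We follow Khuller and Vishkin instead.

\begin{claim}[\cite{KV}]\label{clm:KV}
Replace each edge of $G$ by two opposite arcs of the same weight, fix a root $r$, and let $B$ be a minimum weight subgraph that is $k$-connected from $r$. The edges that have at least one arc in $B$ form a 2-approximation for $k$-ECSS.
\end{claim}

\begin{proof}
Every cut has a side $S$ that avoids $r$. At least $k$ arcs of $B$ enter $S$, and they come from distinct edges. So the solution is $k$-edge-connected. The two arcs of each edge of an optimal $k$-ECSS $H^*$ form a graph that is $k$-connected from $r$, and hence $w(B)\le 2w(H^*)$.
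\end{proof}

By Theorem \ref{thm:edmonds}, we may take $B$ to be a $k$-arborescence. The general matroid intersection algorithm builds it from $k(n-1)$ shortest augmenting paths, one after another. Each path may wander through the entire graph and changes the graph in which the next path is sought. Our task is to find many of these paths at once.

\subsection{General framework of our algorithm}

We keep $k$ disjoint spanning trees whose union has exactly $k$ arcs into every vertex other than $r$. Initially all their arcs are \emph{artificial} arcs from $r$. An augmenting path removes one artificial arc. Along the way it may add real arcs, drop real arcs, and move arcs between the trees. We also keep prices on the vertices and labels on the arcs, which will certify optimality once no artificial arc is left.

\medskip\noindent
\textbf{Confining the searches.} Take one tree and delete its artificial arcs. We call the components that avoid $r$ \emph{clusters}. Each cluster has one artificial arc to get rid of. The key observation is that every arc on the boundary of a cluster has label zero, in all the trees. As a result, a \emph{weighted} search can stop as soon as it reaches an arc whose cycle leaves the cluster, and optimality is still preserved. The searches of different clusters are thus disjoint, and they change disjoint parts of the certificate.

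\medskip\noindent
\textbf{Symmetry breaking.} Only the last step of an augmenting path involves other clusters. It may detach a piece of a second tree and reattach it elsewhere, and many such changes together could close a cycle. We order the pieces by depth and always attach a later piece to an earlier one. With this rule at least half of the clusters can augment together. If we start from the tree with the most artificial arcs, this removes a $\frac1{2k}$ fraction of all the artificial arcs.

\subsection{Efficient implementation}

In the graph that we search, an arc has an edge to every arc of a long tree path. This graph is dense, and its edges join distant parts of the network. We use a centroid decomposition to write every tree path as two paths towards a centroid. This replaces the long edges by $O(\log n)$ directed copies of each tree. As the trees are disjoint, each edge of $G$ carries only $O(\log n)$ edges of the new graph, for any $k$. One SSSP computation in this graph then performs the searches of all the clusters.

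\section{Minimum weight $k$-arborescence}\label{sec:arb}

In this section we prove Theorem \ref{thm:arb}. The input is a directed graph that is $k$-connected from $r$. We discard the arcs into $r$ and call the remaining arcs \emph{real}. For each $v\ne r$ we add $k$ \emph{artificial} arcs from $r$ to $v$. They are stored at $v$ and are not used for communication.

The algorithm maintains arc-disjoint spanning trees $T_1,\dots,T_k$ of real and artificial arcs, and we write $B$ for their union. It also maintains an integer \emph{price} $p(v)\ge0$ for each vertex, and an integer \emph{label} $z(e)\ge0$ for each arc. Artificial arcs always have label 0. The \emph{slack} of a real arc is
\[
\sigma(e)=p(h(e))-w(e)-z(e).
\]
The following invariants hold at the start of every iteration.
\begin{description}
\item[(I1)] Every vertex $v\ne r$ is the head of exactly $k$ arcs of $B$.
\item[(I2)] Every real arc $e\in B$ has $\sigma(e)\ge0$, and every real arc $e\notin B$ has $\sigma(e)\le0$.
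\item[(I3)] Each $T_j$ is a maximum spanning tree for $z$ in the graph of all real and artificial arcs.
\end{description}
Initially each $T_j$ is a star of artificial arcs, and all prices and labels are 0. This satisfies the invariants.

For a real arc $e\in T_j$ let $\nx(e)=j+1$, where $k+1$ is read as $1$. For a real arc $e\notin B$ let $\nx(e)=1$. The algorithm compares an arc $e$ only with the tree $T_{\nx(e)}$. The next claim explains why this is enough.

\begin{claim}\label{clm:cyclic}
Let $L$ be a set of real arcs such that $T_{\nx(e)}[e]\subseteq L$ for every $e\in L$. Then $T_j[e]\subseteq L$ for every $e\in L$ and every $j$.
\end{claim}

\begin{proof}
Let $L_j=L\cap T_j$. The ends of each arc of $L_j$ are connected in $L_{j+1}$. Going around the cycle of indices, we see that $(V,L_1),\dots,(V,L_k)$ have the same components. The ends of each arc of $L\setminus B$ are connected in $L_1$. So the ends of every $e\in L$ are connected in every $L_j$, and the path that connects them is $T_j[e]$.
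\end{proof}

\subsubsection*{Clusters and pieces}

Each iteration works with one index $i$. Deleting the artificial arcs of $T_i$ breaks it into components. The one that contains $r$ is the \emph{root component}, and the others are \emph{clusters}. For a cluster $C$, exactly one arc of $T_i$ has exactly one end in $C$. This is an artificial arc, which we denote by $a_C$, and we let $v_C$ be its head. The id of $C$ is the id of $v_C$. The root component gets an id smaller than all the others.

An arc is \emph{internal} to $C$ if both its ends are in $C$. Such an arc is real. For each $j$, the arcs of $T_j$ that are internal to $C$ split $C$ into connected components, which we call \emph{$j$-pieces}. In particular, $C$ is a single $i$-piece. Each vertex of the root component is a $j$-piece by itself.

Root $T_j$ at $r$. The \emph{top} of a $j$-piece is its vertex closest to $r$. We order the $j$-pieces by the depths of their tops, breaking ties by the ids of the tops. The \emph{parent arc} of a $j$-piece other than $\{r\}$ is the arc of $T_j$ between its top and the parent of its top. This arc joins the piece to an earlier piece. The tree $T_j$ consists of the trees on the pieces together with the parent arcs.

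\subsubsection*{The search graph}

For a cluster $C$ we define a directed graph $X_C$. To avoid confusion we speak of its \emph{nodes} and \emph{edges}. Its nodes are the vertices of $C$, the arcs internal to $C$, and the real arcs outside $B$ that enter $C$. All these arcs have their heads in $C$, so different search graphs have no common node.

An arc $e$ that is a node of $X_C$ is an \emph{exit} if its ends lie in different $\nx(e)$-pieces. In particular, every node that enters $C$ is an exit. There are three types of edges.
\begin{itemize}
\item Each node $e$ that is an arc outside $B$ has an \emph{add edge} $h(e)\to e$, of length $-\sigma(e)$.
\item Each node $f$ that is an arc of $B$ has a \emph{drop edge} $f\to h(f)$, of length $\sigma(f)$.
\item Each node $e$ that is an arc but not an exit has a \emph{swap edge} $e\to f$ to every $f\in T_{\nx(e)}[e]$, of length $z(f)-z(e)$. Every such $f$ lies in the same piece as $e$, so it is a node.
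\end{itemize}
All lengths are non-negative, by (I2) and (I3). Define the \emph{potential} $\phi(x)$ of a node to be its price if it is a vertex, and its label if it is an arc. Then the length of every edge has the form
\begin{equation}\label{eq:length}
\ell(x\to y)=\mathrm{cost}(x\to y)+\phi(y)-\phi(x),
\end{equation}
where the cost is $w(e)$ for the add edge of $e$, $-w(f)$ for the drop edge of $f$, and $0$ for a swap edge.

\begin{claim}\label{clm:zero}
Every arc with exactly one end in $C$, and every exit of $X_C$, has label 0.
\end{claim}

\begin{proof}
If $e$ has exactly one end in $C$, then $a_C\in T_i[e]$, and (I3) gives $z(e)\le z(a_C)=0$. It remains to consider an internal exit $e$. Let $j=\nx(e)$. The ends of $e$ lie in different $j$-pieces, so the path $T_j[e]$ leaves $C$. It therefore contains an arc with exactly one end in $C$. That arc has label 0, and (I3) gives $z(e)=0$.
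\end{proof}

\begin{claim}\label{clm:reach}
Some exit is reachable from $v_C$ in $X_C$.
\end{claim}

\begin{proof}
Suppose not, and let $L$ be the set of arcs reachable from $v_C$. They are all internal to $C$, and the swap edges show that $L$ satisfies the assumption of Claim \ref{clm:cyclic}. Let $S\subseteq C$ be the component of $(V,L)$ that contains $v_C$. By Claim \ref{clm:cyclic}, $L\cap T_j$ connects $S$ for every $j$. So each tree has exactly $|S|-1$ arcs inside $S$, and all of them belong to $L$.

By (I1), exactly $k|S|-k(|S|-1)=k$ arcs of $B$ enter $S$. One of them is the artificial arc $a_C$. Since at least $k$ real arcs enter $S$, some real arc $e\notin B$ enters $S$. Let $u=h(e)$.

We claim that $u$ is reachable. This is clear if $u=v_C$. Otherwise $a_C$ does not have head $u$, so at most $k-1$ of the arcs of $B$ that enter $S$ have head $u$. By (I1), $u$ is then the head of an arc of $B$ inside $S$. That arc is in $L$, and its drop edge leads to $u$.

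Now the add edge $u\to e$ shows that $e\in L$. This contradicts the choice of $S$ as a component of $(V,L)$.
\end{proof}

Let $d(x)$ be the distance from $v_C$ to a node $x$ of $X_C$, and let $\delta_C$ be the smallest distance of an exit. The \emph{augmenting path} $P_C$ is a path of length $\delta_C$ from $v_C$ to an exit, with as few edges as possible. It is a simple path, and its last node $e_C$ is its only exit.

We define the \emph{bridge} $b_C$ as follows. If $e_C$ enters $C$, then $b_C=e_C$. Otherwise $e_C$ joins two different $j$-pieces of $C$, where $j=\nx(e_C)\neq i$. In this case $b_C$ is the parent arc in $T_j$ of the later of these two pieces. It may be an artificial arc. In both cases $b_C$ has exactly one end in $C$. The \emph{target} of $C$ is the cluster, or the root component, that contains the other end of $b_C$.

\subsubsection*{The algorithm}

As long as $B$ contains an artificial arc, we perform the following iteration. All the notions in it refer to the trees at the start of the iteration.

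\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}
\item Choose $i$ such that $T_i$ has the most artificial arcs.\label{line:choose}
\item Each cluster $C$ computes the distances $d$ in $X_C$, its augmenting path $P_C$, and its bridge $b_C$.\label{line:search}
\item Split the clusters into those whose target has a smaller id than their own, and those whose target has a larger id. The clusters of the larger class are \emph{selected}, with ties broken arbitrarily.\label{line:select}
\item For each selected $C$ and each node $x$ of $X_C$, increase $\phi(x)$ by $\max\{\delta_C-d(x),0\}$.\label{line:dual}
\item For each selected $C$, change the trees as follows.\label{line:primal}
\begin{enumerate}
\item[(a)] For every swap edge $e\to f$ of $P_C$, put $e$ in place of $f$ in $T_{\nx(e)}$.
\item[(b)] If $e_C$ is internal to $C$, put $e_C$ in place of $b_C$ in $T_{\nx(e_C)}$.
\item[(c)] Put $b_C$ in place of $a_C$ in $T_i$.
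\end{enumerate}
\end{enumerate}
}}

\medskip
When no artificial arc remains, the output is $B$.

\subsection{Maintaining the invariants}

Fix an iteration. Let $g(x)$ be the increase of the potential of $x$ in Line \ref{line:dual}, with $g(x)=0$ for all vertices and arcs that this line does not touch. We write $z'$, $\sigma'$ and $\ell'$ for the labels, slacks and lengths after Line \ref{line:dual} and before the trees change. Note that $g(e)=0$ for every exit $e$, because its distance is at least $\delta_C$.

\begin{claim}\label{clm:lengths}
Let $C$ be selected, and let $x\to y$ be an edge of $X_C$. Then $\ell'(x\to y)\ge0$. If the edge belongs to $P_C$, then $\ell'(x\to y)=0$. If $x$ and $y$ are on $P_C$ and $y$ comes after the successor of $x$, then $\ell'(x\to y)>0$.
\end{claim}

\begin{proof}
Write $\ell$ and $\ell'$ for the two lengths of the edge. By \eqref{eq:length}, $\ell'=\ell+g(y)-g(x)$. The inequality $d(y)\le d(x)+\ell$ gives $g(y)\ge g(x)-\ell$, so $\ell'\ge0$.

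Nodes of $P_C$ have distance at most $\delta_C$. So if $x$ and $y$ are on $P_C$, then $\ell'=\ell+d(x)-d(y)$. This is 0 for an edge of $P_C$. If it were 0 for an edge that skips part of $P_C$, we would get a path to $e_C$ with the same length and fewer edges.
\end{proof}

\begin{claim}\label{clm:dual}
Invariants (I2) and (I3) hold after Line \ref{line:dual}.
\end{claim}

\begin{proof}
We start with (I2). The slack of a real arc can change only if its head is in a selected cluster $C$. If the arc is a node of $X_C$, the required inequality says that its add edge or drop edge has non-negative length, which holds by Claim \ref{clm:lengths}. Otherwise it is an arc of $B$ that enters $C$. Its label is unchanged and the price of its head does not decrease, so its slack stays non-negative.

For (I3), we first show that
\begin{equation}\label{eq:next}
z'(f)\ge z'(e)\quad\text{for every real arc $e$ and every } f\in T_{\nx(e)}[e].
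\end{equation}
If $g(e)=0$, then $z'(f)\ge z(f)\ge z(e)=z'(e)$. If $g(e)>0$, then $e$ is a node of a selected cluster and is not an exit. So $e\to f$ is a swap edge, and Claim \ref{clm:lengths} applies.

Now take any arc $e$, any $j$, and any $f\in T_j[e]$. We need $z'(f)\ge z'(e)$, and we may assume that $z'(e)>0$. Let $L$ be the set of arcs with new label at least $z'(e)$. These arcs are real, and by \eqref{eq:next} the set $L$ satisfies the assumption of Claim \ref{clm:cyclic}. Hence $f\in L$.
\end{proof}

\begin{claim}\label{clm:trees}
After Line \ref{line:primal}, the sets $T_1,\dots,T_k$ are arc-disjoint spanning trees.
\end{claim}

\begin{proof}
\emph{Disjointness.} The paths $P_C$ are simple and have no common nodes. Two selected clusters have different bridges: otherwise each would be the target of the other, and they would be in different classes in Line \ref{line:select}. A bridge is not internal to any cluster and does not belong to $T_i$. It follows that each arc is removed at most once and inserted at most once.

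An arc of $B$ on $P_C$ is reached by a swap edge, so step (a) removes it from its tree. A bridge that belongs to $B$ is removed from its tree in step (b). Thus every inserted arc is either new to $B$ or has left its old tree. The sets remain disjoint, and each still has $n-1$ arcs. It remains to show that they are connected.

\emph{Step (a).} Fix $j$ and a $j$-piece $Q$ of a selected cluster $C$. Let $e_1\to f_1,\dots,e_q\to f_q$ be the swap edges of $P_C$ with $\nx(e_a)=j$ and with $e_a$ inside $Q$. None of the arcs $e_a$ is in $T_j$, since $k\ge2$. By Claim \ref{clm:lengths}, $z'(e_a)=z'(f_a)$. Number these edges by non-increasing new label, and number edges of equal label in their order along $P_C$.

Suppose that $f_b\in T_j[e_a]$ for some $b>a$. Then $e_a\to f_b$ is a swap edge. Its new length is $z'(f_b)-z'(e_a)$, which is at most 0 by the numbering and at least 0 by Claim \ref{clm:lengths}. So the two labels are equal, and $f_b$ comes after $f_a$ on $P_C$. This contradicts the last part of Claim \ref{clm:lengths}. Fact \ref{fact:exchange} now shows that step (a) leaves a tree on the vertex set $Q$.

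\emph{Step (b).} Let $j\ne i$. Before this step, every $j$-piece other than $\{r\}$ is joined to an earlier piece by its parent arc. A cluster $C$ with $\nx(e_C)=j$ replaces the parent arc of one of its own pieces by $e_C$. By the choice of that piece, $e_C$ also joins it to an earlier piece. So every piece is still connected to $r$.

\emph{Step (c).} In $T_i$, the root component is unchanged, and each cluster is still connected. A cluster that is not selected is joined to $r$ by its artificial arc, and a selected cluster is joined to its target. If we repeatedly move from a selected cluster to its target, the ids change strictly monotonically. We therefore reach the root component or a cluster that is not selected. So $T_i$ is connected.
\end{proof}

\begin{lemma}\label{lem:inv}
An iteration preserves (I1)--(I3), and removes one artificial arc from $B$ for each selected cluster.
\end{lemma}

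\begin{proof}
For a selected cluster $C$, the arcs that join $B$ are those reached by an add edge of $P_C$. The arcs that leave $B$ are $a_C$ and those followed by a drop edge of $P_C$. All other arcs involved only change their tree. This proves the statement about artificial arcs.

The vertex $v_C$ loses the incoming arc $a_C$ and gains the arc that follows it on $P_C$. Every other vertex on $P_C$ loses the arc that precedes it and gains the arc that follows it. So (I1) is preserved.

By Claim \ref{clm:lengths}, each real arc that joins or leaves $B$ has $\sigma'=0$. Together with Claim \ref{clm:dual}, this gives (I2).

For (I3), observe that every replacement in Line \ref{line:primal} exchanges two arcs with the same new label. In step (a) this follows from Claim \ref{clm:lengths}. In steps (b) and (c) it holds because $e_C$, $b_C$ and $a_C$ all have new label 0. Indeed, their old labels are 0 by Claim \ref{clm:zero}, and each of them is either an exit or not a node of any search graph, so its label is not increased. Hence each $T_j$ keeps its total $z'$-weight. This weight is maximum by Claim \ref{clm:dual}, and $T_j$ is still a spanning tree by Claim \ref{clm:trees}.
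\end{proof}

\subsection{Efficient implementation}

Both ends of a real arc know its tree, its label, and the price of its head. The head of an artificial arc knows its tree. Section \ref{sec:iter} shows that all prices and labels fit in $O(\log n)$ bits.

We run the known algorithms on virtual networks of the following form. An \emph{expansion} of $G$ contains $G$, together with $O(k\log n)$ additional nodes for each vertex $v$. These nodes are simulated by $v$ and are linked to $v$. There may be any further links between nodes simulated by the same vertex. For each edge $\{u,v\}$ of $G$, there may also be $O(\log n)$ links between nodes simulated by $u$ and nodes simulated by $v$. An expansion has $N=O(kn\log n)$ nodes and diameter at most $D+2$. One of its rounds can be simulated in $O(\log n)$ rounds of $G$.

For example, give each vertex one copy for each $j$, and link the $j$th copies along the real arcs of $T_j$. This is an expansion, because an edge of $G$ carries at most two arcs and each arc is in at most one tree. The $k$ forests are vertex-disjoint in it. By Lemma \ref{lem:forest}, a forest operation on all of them together takes $\tO(D+\sqrt N)$ rounds.

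\subsubsection*{(I). Computing the clusters and pieces}

We count the artificial arcs of all the trees by pipelining over the BFS tree. This takes $O(D+k)=O(D+\sqrt N)$ rounds, and determines $i$ or shows that the algorithm is done.

Each component of the real part of $T_j$ contains either $r$ or the head of exactly one artificial arc of $T_j$. We root the component at that vertex. This gives each vertex its parent and depth in every $T_j$. For $j=i$ it also gives each vertex the id of its cluster or root component. Neighbors exchange these ids and learn which arcs are internal.

A constant number of further forest operations tells each vertex, for every $j$, the depth and the id of the top of its $j$-piece. The ends of an arc $e$ exchange this information only for $j=\nx(e)$, and so learn whether $e$ is an exit.

\subsubsection*{(II). Replacing the swap edges}

We compute a centroid decomposition of every piece of every cluster. The subtrees of level 1 are the trees on the pieces. Removing a centroid from each subtree of level $\lambda$ leaves the subtrees of level $\lambda+1$. There are $O(\log n)$ levels, and each needs a constant number of forest operations. We root every subtree at its centroid, and all its vertices learn the id of the centroid.

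Consider a subtree of level $\lambda$ in $T_j$. For each of its vertices $u$ other than the centroid we create a \emph{relay} node $(u,j,\lambda)$. Its potential $\phi$ is the smallest label on the path from $u$ to the centroid, which is a minimum over ancestors. Let $u'$ be the parent of $u$ in this subtree, and let $f$ be the arc of $T_j$ between them. We add the edge $(u,j,\lambda)\to f$. Unless $u'$ is the centroid, we also add the edge $(u,j,\lambda)\to(u',j,\lambda)$.

Now let $e$ be an internal arc that is not an exit, and let $j=\nx(e)$. Let $\lambda$ be the last level at which the ends of $e$ lie in a common subtree of $T_j$. The ends find $\lambda$ by exchanging their $O(\log n)$ centroid ids for this one tree. The path $T_j[e]$ is the union of the paths from the two ends to the centroid of that subtree. We delete the swap edges out of $e$. Instead, we add an edge $e\to(u,j,\lambda)$ for each end $u$ of $e$ other than the centroid.

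Each new edge $x\to y$ gets length $\phi(y)-\phi(x)$. For an edge out of a relay, this is non-negative by the definition of $\phi$. For an edge out of $e$, it is non-negative by (I3). The arcs $f$ that can be reached from $e$ through relays alone are exactly those of $T_j[e]$, and the length of such a route telescopes to $z(f)-z(e)$. So the relays represent the swap edges exactly.

\subsubsection*{(III). Computing the distances}

Let $K=2n^2$, which exceeds the number of nodes of any $X_C$. We multiply all lengths by $K$. We then add 1 to every add edge, every drop edge, and every edge from an arc to a relay. The resulting distance from $v_C$ to a reachable node $x$ of $X_C$ is
\[
d^*(x)=K\,d(x)+q(x),
\]
where $q(x)<K$ is the smallest number of edges on a shortest path to $x$ in $X_C$. Every cycle now has positive length, because the edges between relays lead towards a centroid, and all edges out of other nodes have positive length.

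There may be too many arcs outside $B$ to keep them as nodes. Such an arc $e$ has one incoming edge, from $h(e)$, and at most two outgoing edges. We bypass it by direct edges from $h(e)$, whose lengths are the corresponding sums. Each direct edge remembers $e$, and among parallel direct edges we keep a shortest one. The vertex $h(e)$ can compute $d^*(e)$ from its own distance.

The remaining graph fits in an expansion. A vertex $v$ simulates a separate copy of itself as a node of its search graph, its $O(k\log n)$ relays, and the at most $k$ arcs of $B$ with head $v$. An arc of $B$ accounts for $O(\log n)$ edges between nodes simulated by its two ends, and an arc outside $B$ accounts for $O(1)$ such edges. All other edges are local.

To run all the searches from one source, we use the copy of $G$ in the expansion. We direct the edges of a BFS tree away from $r$ and give them length 0. We also add an edge of length 0 from each $v_C$ to its copy in $X_C$. Every other link, and every unused direction of a link, gets a polynomial length larger than all finite distances, which we treat as infinite. One SSSP call from $r$ now gives $d^*$ in all the clusters, and $d=\lfloor d^*/K\rfloor$.

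The answer is easy to verify. Call an edge \emph{tight} if the value of its head equals the value of its tail plus its length. As there is no cycle of length 0, the values are correct if and only if the source has value 0, no edge violates the triangle inequality, and every other node of finite value has a tight incoming edge. We check this in $\tO(D)$ rounds, and repeat the call if the check fails.

\subsubsection*{(IV). Augmenting}

Each cluster finds an exit $e_C$ with minimum $d^*$ by aggregating over its part of $T_i$, and broadcasts $e_C$ and $\delta_C$. Every reachable node other than $v_C$ chooses the tail of a tight incoming edge as its parent. There is no cycle of length 0, so this gives a forest in the expansion, rooted at the nodes $v_C$.

We mark $e_C$ if $e_C\in B$, and otherwise we mark the node $h(e_C)$. One subtree sum identifies the path from $v_C$ to the marked node, and each node on the path notifies its parent. We restore the bypassed arcs, and append $e_C$ if it is outside $B$. By the definition of $d^*$, the result represents an augmenting path $P_C$.

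If $e_C$ is internal, its ends know which of the two pieces is later. They broadcast $\nx(e_C)$ and the id of the top of that piece in $C$. This top knows its parent arc $b_C$, and it knows the target of $C$ from step (I). If $e_C$ enters $C$, its head knows the target. The target is broadcast in $C$, and the two classes of Line \ref{line:select} are counted over the BFS tree.

Lines \ref{line:dual} and \ref{line:primal} now need only a constant number of messages per arc. An arc of $P_C$ that is followed by a drop edge leaves $B$. The bridge moves to $T_i$, and $a_C$ is discarded. Every other arc $e$ of $P_C$ moves to $T_{\nx(e)}$, and it does not need to know which arc it replaces.

Altogether, an iteration uses one SSSP computation and $O(\log n)$ forest operations, all on expansions of $G$. This proves the following.

\begin{lemma}\label{lem:time}
An iteration takes $\tO(\tau(N,D+2)+D+\sqrt N)$ rounds, where $N=O(kn\log n)$.
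\end{lemma}

\subsection{Optimality analysis}

\begin{lemma}\label{lem:opt}
If (I1)--(I3) hold and $B$ has no artificial arc, then $B$ is a minimum weight $k$-arborescence. It also has minimum weight among all subgraphs that are $k$-connected from $r$.
\end{lemma}

\begin{proof}
Let $S\subseteq V\setminus\{r\}$ be nonempty. By (I1), $k|S|$ arcs of $B$ have their heads in $S$. Each tree has at most $|S|-1$ arcs inside $S$, so at least $k$ arcs of $B$ enter $S$. By Theorem \ref{thm:edmonds}, $B$ contains a $k$-arborescence. As $|B|=k(n-1)$, it is one.

Let $B^*$ be any $k$-arborescence of real arcs. For a set of arcs, we write $\sigma(\cdot)$ and $z(\cdot)$ for the sums over the set. We have $w(e)=p(h(e))-\sigma(e)-z(e)$, and both $B$ and $B^*$ have exactly $k$ arcs into every vertex other than $r$. The prices therefore cancel, and
\[
w(B^*)-w(B)=\big(\sigma(B\setminus B^*)-\sigma(B^*\setminus B)\big)+\big(z(B)-z(B^*)\big).
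\]
The first term is non-negative by (I2). The second is non-negative by (I3), because $B^*$ is a disjoint union of $k$ spanning trees and $B$ is a disjoint union of $k$ maximum spanning trees.

Finally, every subgraph that is $k$-connected from $r$ contains a $k$-arborescence, and the weights are non-negative.
\end{proof}

\subsection{Analyzing the number of iterations}\label{sec:iter}

\begin{lemma}\label{lem:iter}
The algorithm ends after at most $\lceil 2k\ln(kn)\rceil$ iterations. All prices and labels remain polynomial in $n$.
\end{lemma}

\begin{proof}
Suppose that $B$ has $\Delta$ artificial arcs at the start of an iteration. The tree $T_i$ has at least $\Delta/k$ of them, and each defines a cluster. At least half of the clusters are selected. By Lemma \ref{lem:inv}, at most $(1-\frac1{2k})\Delta$ artificial arcs remain. Initially $\Delta<kn$, so after $\lceil 2k\ln(kn)\rceil$ iterations there are none.

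Summing \eqref{eq:length} along $P_C$ shows that $\delta_C$ is the total cost of $P_C$ plus $z(e_C)-p(v_C)$. The path has at most $n$ add edges, $z(e_C)=0$, and $p(v_C)\ge0$. Hence $\delta_C\le nW$. So each iteration increases a price or a label by at most $nW$.
\end{proof}

By Lemma \ref{lem:inv}, the invariants hold throughout. By Lemma \ref{lem:opt}, the output is optimal. Lemmas \ref{lem:time} and \ref{lem:iter} give the number of calls and the time complexity. This completes the proof of Theorem \ref{thm:arb}.

\section{$k$-ECSS}\label{sec:kecss}

We now derive the approximation results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be the vertex of minimum id, and replace every edge by two opposite arcs. Since $G$ is $k$-edge-connected, the resulting graph is $k$-connected from $r$. We run the algorithm of Section \ref{sec:arb}, and output the edges that have an arc in $B$. By Lemma \ref{lem:opt} and Claim \ref{clm:KV}, this is a 2-approximation.

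The time bound follows by substituting Theorem \ref{thm:sssp}, with $N=O(kn\log n)$, into Theorem \ref{thm:arb}. There are polynomially many SSSP calls, so w.h.p.\ they all succeed. Their answers are verified, so a failure affects only the running time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
For the first problem, we give weight 0 to the edges of the given subgraph and apply Theorem \ref{thm:main}.

For the second, we fix $r$ and apply Theorem \ref{thm:arb} twice, once to the input graph and once to its reverse. In the union of the two solutions, every nonempty set that avoids $r$ has at least $k$ entering arcs and at least $k$ leaving arcs. So the union is strongly $k$-arc-connected. An optimal solution is feasible for both rooted problems, so the union has at most twice its weight.
\end{proof}

\subsection{Remarks}

Any SSSP algorithm can be used in the reduction. For example, the $\tO(\sqrt N D^{1/4}+D)$-round algorithm of Chechik and Mukhtar \cite{CM} gives a 2-approximation in $\tO(k(\sqrt{kn}\,D^{1/4}+D))$ rounds.

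The reduction also applies in the parallel setting. Let $m\ge k(n-1)$ be the number of arcs. The graph searched in an iteration has $\tO(kn)$ nodes and $\tO(m)$ edges. All other steps are forest operations and local updates, which take $\tO(m)$ work and polylogarithmic depth by the Euler tour technique and pointer jumping. Parallel SSSP takes near-linear work and depth $N^{1/2+o(1)}$ \cite{RHMGZ,CF}. So the exact $k$-arborescence and the 2-approximations can be computed w.h.p.\ with $\tO(km)$ work and $k(kn)^{1/2+o(1)}$ depth.

\section{Discussion}\label{sec:disc}

We showed that fast distributed algorithms for $k$-ECSS can match the approximation ratio of Khuller and Vishkin. The remaining gaps are in the running time.

The first gap concerns diameters between roughly $n^{1/4}$ and $n^{2/3}$. The exact $k$-arborescence problem is at least as hard as finding a directed shortest path, but we know of no such barrier for approximating undirected $k$-ECSS. Can a $(2+\varepsilon)$-approximation be computed in $\tO(D+\sqrt n)$ rounds for every $D$, even for $k=2$?

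The second gap is the dependence on $k$. For small diameters our time is $\tO(k^{3/2}\sqrt n)$, while the lower bound does not grow with $k$. An iteration removes only one artificial arc per cluster, so a substantially better bound would require many augmentations in the same cluster at once.

Finally, we use randomness only inside the SSSP calls. A deterministic algorithm for directed SSSP would give a deterministic 2-approximation with the same overhead.

\end{document}
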